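\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,eucal}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sfin}{\mathcal{S}^{\mathrm{fin}}_*}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\MCom}{\mathrm{MCom}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\OA}{\mathrm{OA}}
\newcommand{\OM}{\mathrm{OM}}
\newcommand{\lrar}{\longrightarrow}
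\newcommand{\ul}{\underline}
\newcommand{\ovl}{\overline}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mul}{Mul}
\DeclareMathOperator{\Poly}{Poly}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\CMon}{CMon}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{examples}[thm]{Examples}
\newtheorem{cons}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\@addtoreset{thm}{section}
\makeatother
\numberwithin{equation}{subsection}

\title{Tangent categories and jets of algebras over operads}
\author{Claude}
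\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harpaz, Nuiten and Prasma identified the tangent category at an operadic algebra with a tangent category of operadic modules, for algebras in a differentiable presentable setting. We prove this for every $\infty$-operad, enriched or not, and every monoidal $\infty$-category with pullbacks. No presentability, differentiability or distributivity is needed, and the identification holds already for commutative monoid objects. It is the case $n=1$ of a theorem on functors of degree $\leq n$, which says that $n$-jets of algebras only see operations with at most $n$ variable inputs. In the differentiable case we prove a converse, and so determine exactly which maps of operads, invertible in arity $0$, induce equivalences on $n$-jets at the initial algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

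Linearization tends to destroy products. A classical instance is a form of the Eckmann--Hilton argument: if $B \lrar A$ is an abelian group object in rings over $A$, then any two elements of the kernel multiply to zero, and all that remains of $B$ is an $A$-bimodule. This is why Beck's definition of a module as an abelian group object in a slice category \cite{Bec} recovers the familiar notions.

In homotopy theory one replaces abelian group objects by spectrum objects. The linear objects over $A \in \D$ then form the \textbf{tangent $\infty$-category} $\T_A\D = \Sp(\D_{/A})$, which supplies the coefficients for Quillen cohomology. For operadic algebras in a stable presentable setting, $\T_A\D$ is the $\infty$-category of operadic $A$-modules, by work of Schwede \cite{Sch97}, Basterra--Mandell \cite{BM05}, Francis \cite{Fra} and Lurie \cite[Theorem 7.3.4.13]{HA}.

Harpaz, Nuiten and Prasma \cite{HNP} found the unstable form of this result: algebras and $A$-modules have the same tangent category at $A$. They prove it for suitable operads in a combinatorial model category, and for simplicial operads acting in a closed symmetric monoidal presentable $\infty$-category \cite[Corollary 4.2.1 and Theorem 4.3.3]{HNP}. In both cases the ambient category is \textbf{differentiable}, meaning that sequential colimits commute with finite limits. They expect an extension to enriched $\infty$-operads \cite[Remark 4.3.5]{HNP}.

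Our first goal is to prove that extension and to remove all of these hypotheses. We consider an $\infty$-category $\A$ of algebras of either of the following two kinds.
\begin{enumerate}
\item[(U)] $\A = \Alg_{/\O}(\C)$, where $\O$ is an $\infty$-operad and $\C$ is an $\O$-monoidal $\infty$-category whose fibers have pullbacks.
\item[(E)] $\A = \Alg_\P(\V)$, where $\V$ is a symmetric monoidal $\infty$-category with pullbacks and $\P$ is a colored $\V$-enriched $\infty$-operad.
\end{enumerate}
The pullbacks are there to make sense of $\T_A\A$. We assume no colimits, and no exactness of the tensor product.

\begin{thm}[see Corollary~\ref{c:tangent}]\label{t:intro-1}
In both settings, and for every algebra $A \in \A$, the forgetful functor induces equivalences
$$ \T_A\A \xrightarrow{\ \simeq\ } \T_A\Mod_A \qquad\text{and}\qquad \CMon(\A_{/A}) \xrightarrow{\ \simeq\ } \CMon\big((\Mod_A)_{/A}\big). $$
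\end{thm}

\begin{rem}
Non-differentiable examples are easy to meet. Among connective derived $p$-complete $\ZZ_p$-modules, the sequence $\ZZ/p \to \ZZ/p^2 \to \cdots$ has colimit $\ZZ_p[1]$, whose loop object is nonzero, although $\Omega(\ZZ/p^k) = 0$ for all $k$. Theorem~\ref{t:intro-1} also applies to opposite categories, and hence to coalgebras (Example~\ref{e:coalg}). Differentiability can be deleted from the model-categorical theorem of \cite{HNP} as well (Corollary~\ref{c:model}).
\end{rem}

One may next ask what happens beyond first order. Objects of $\T_A\D$ are the excisive functors from finite pointed spaces to $\D$ which send the point to $A$. Replacing excisive by $n$-excisive functors gives the $\infty$-category $\J^n_A\D$ of \textbf{$n$-jets} at $A$. On the algebraic side we define an $\infty$-category $\A^{(n)}_A$ of \textbf{algebras of order $n$ under $A$}. Informally, an object is a map $A \lrar B$ together with those operations which take at most $n$ inputs from $B$ and the remaining ones from $A$. For $n = 1$ this is an $A$-module under $A$.

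\begin{thm}[see Theorem~\ref{t:comp}]\label{t:intro-2}
In both settings, for every $A \in \A$ and every $n \geq 1$, the forgetful functor induces an equivalence
$$ \J^n_A\A \xrightarrow{\ \simeq\ } \J^n_A\A^{(n)}_A. $$
The same holds for functors of degree $\leq n$ on any pointed $\infty$-category with finite coproducts.
\end{thm}

Our last result shows that the bound $n$ is optimal, and says exactly how much of an operad is visible in its $n$-jets. Call a map over an object $a \in \V$ a \textbf{stable equivalence over $a$} if it is inverted by $\Sigma^\infty_+: \V_{/a} \lrar \T_a\V$.

\begin{thm}[see Theorems~\ref{t:invariance} and~\ref{t:criterion}]\label{t:intro-3}
Let $\V$ be presentably symmetric monoidal. Let $f: \P \lrar \Q$ be a map of $W$-colored $\V$-enriched $\infty$-operads which is an equivalence in arity $0$, and let $A$ be their common initial algebra. Consider the restriction functor $f^*: \J^n_A\Alg_\Q(\V) \lrar \J^n_A\Alg_\P(\V)$.
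\begin{enumerate}[(1)]
\item If $f$ is an equivalence in arities $\leq n$, then $f^*$ is an equivalence.
\item If $\V$ is differentiable, then $f^*$ is an equivalence if and only if
$$ f(w_1,\dots,w_k;w) \otimes v_1 \otimes \dots \otimes v_k $$
is a stable equivalence over $A(w)$ for all $1 \leq k \leq n$, all colors $w_1,\dots,w_k,w$ and all maps $v_i \lrar A(w_i)$ in $\V$.
\end{enumerate}
\end{thm}

For stable $\V$ the condition in (2) says that $f$ is an equivalence in arities $\leq n$. For unital operads in spaces it says that $f$ is an integral homology equivalence in arities $\leq n$. Part (2) is the only result in which we keep differentiability, and we make no claim about it otherwise.

The proof in \cite{HNP} filters free algebras and shows that the higher layers vanish after spectrification. Differentiability is used to compute that spectrification. Our proof of Theorem~\ref{t:intro-2} never forms a spectrification, and the operad plays no role in it. It rests on two observations.
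\begin{enumerate}[(1)]
\item A map from a tensor product $X^1 \otimes \dots \otimes X^k$ of functors to a functor of degree $\leq n$ is the same as a compatible family of maps in which at most $n$ of the factors are allowed to vary (Proposition~\ref{p:tensor}).
\item It follows that a certain lax symmetric monoidal functor, from functors of degree $\leq n$ to filtered objects, is fully faithful as a map of $\infty$-operads (Proposition~\ref{p:comp}). It is therefore fully faithful on algebras over all $\infty$-operads at once.
\end{enumerate}
The enriched case follows because a pair of an operad and an algebra over it is itself an algebra over an operad in sets. This encoding was suggested in \cite[Remark 4.3.5]{HNP}.

Observation (1) has a history. For functors to abelian groups it is essentially Pirashvili's vanishing lemma \cite{Pir}, and we use the same adjunction between sum and diagonal. For $n$-excisive functors to spaces it follows from the pushout-product theorem of Anel--Biedermann--Finster--Joyal \cite{ABFJ}, and \cite[Corollary 4.1.10]{HNP} is a version for $n=1$. In stable settings, the link between arity and the Goodwillie tower is known from McCarthy--Minasian \cite{MM}, Harper--Hess \cite{HH} and Pereira \cite{Per}. See also Heuts \cite{Heu}, and the chain rule of Blans--Blom \cite{BB} for differentiable $\infty$-categories. Barkan \cite{Bar} bounds the relevant arities in terms of the truncatedness of the ambient category, where we use the degree of a functor. Chen \cite{Che} proves a costabilization theorem for conilpotent coalgebras in characteristic zero, a different class from the coalgebras of Example~\ref{e:coalg}.

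\subsection*{Conventions and Notation}
We follow \cite{HTT,HA}, and cite \cite{HNP} by its arXiv numbering. We abbreviate symmetric monoidal to SM, write $\ul{k} = \{1,\dots,k\}$, and always take $n \geq 1$. Products of $\infty$-operads are fiber products over $\Fin_*$. A map of $\infty$-operads is \textbf{fully faithful} if it induces equivalences on all spaces of operations. It then induces a fully faithful functor on $\O$-algebras for every $\O$, whose essential image is detected on underlying objects. When we form presheaves or ind-objects on a large $\infty$-category we pass to a larger universe.

We will use the following \textbf{monadicity criterion} \cite[Corollary 4.7.3.16]{HA}. Let $\D \lrar \D'$ be a functor over $\E$. Suppose that $\D$ and $\D'$ have geometric realizations, and that their functors to $\E$ are conservative right adjoints preserving these. If the comparison map between the two left adjoints is an equivalence, then so is $\D \lrar \D'$.

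\section{Tangent categories and jet categories}

In this section we recall functors of bounded degree and prove the one fact about them on which the comparison theorem rests. Throughout, $\K$ is a small pointed $\infty$-category with finite coproducts, written $\vee$.

\subsection{Functors of bounded degree}
Given $t_1,\dots,t_k \in \K$ and $I \subseteq \ul{k}$, put $t_I = \bigvee_{i \in I} t_i$. The maps $t_i \lrar 0$ make $I \mapsto t_I$ into a strongly coCartesian cube, contravariant in $I$.

\begin{defn}
Let $\D$ have pullbacks. A functor $Y: \K \lrar \D$ has \textbf{degree $\leq n$} if the cube $I \mapsto Y(t_I)$ is Cartesian for all $t_1,\dots,t_{n+1}$. We write $\Poly^n(\K,\D) \subseteq \Fun(\K,\D)$ for the full subcategory of such functors, and $\Poly^n_A(\K,\D)$ for the fiber of $Y \mapsto Y(0)$ over $A \in \D$.
\end{defn}

Since $0$ is both initial and final, $\Poly^n_A(\K,\D)$ is unchanged if we replace $\D$ by $\D_{A/}$ or by $\D_{/A}$.

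\begin{examples}\label{e:K}\
\begin{enumerate}[(1)]
\item Let $\K = \Sfin$ be the $\infty$-category of finite pointed spaces. An $n$-excisive functor sends all strongly coCartesian $(n+1)$-cubes to Cartesian ones, so it has degree $\leq n$. We let $\J^n_A\D \subseteq \Poly^n_A(\Sfin,\D)$ be the full subcategory of $n$-excisive functors. Then $\J^1_A\D = \T_A\D$ by \cite[Definition 1.4.2.8]{HA}.
\item For $\K = \Fin_*$, having degree $\leq 1$ is the Segal condition. Thus $\Poly^1_A(\K,\D)$ is the $\infty$-category $\CMon(\D_{/A})$ of commutative monoid objects.
\item For $\K$ the category of finitely generated free abelian groups, $\Poly^1_A(\K,\D)$ consists of the abelian group objects of $\D_{/A}$, that is, of Beck modules.
\end{enumerate}
\end{examples}

\begin{lem}\label{l:degree}
Let $Y$ have degree $\leq n$ and let $t_1,\dots,t_k \in \K$. The cube $I \mapsto Y(t_I)$ is Cartesian if $k > n$, and for all $k$ we have $Y(t_{\ul{k}}) \simeq \lim_{|I| \leq n} Y(t_I)$.
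\end{lem}
\begin{proof}
Let $k > n$. For $s \in \K$ let $\mathcal{Y}(s)$ be the $n$-cube $I \mapsto Y(s \vee t_I)$, $I \subseteq \ul{n}$. By assumption $\mathcal{Y}(s) \lrar \mathcal{Y}(0)$ is a Cartesian $(n+1)$-cube for every $s$. By cancellation, so is $\mathcal{Y}(s \vee t_{n+1}) \lrar \mathcal{Y}(s)$. Every face of our $k$-cube in the directions $1,\dots,n+1$ has this form, so the $k$-cube is Cartesian. Applying this to all subsets of $\ul{k}$ with more than $n$ elements, in order of cardinality, shows that the cube is right Kan extended from the subsets with $|I| \leq n$.
\end{proof}

\subsection{Tensor products of functors}
Let $\V$ be presentably SM, and give $\Fun(\K,\V)$ the pointwise tensor product. For $X^1,\dots,X^k: \K \lrar \V$ and $I \subseteq \ul{k}$ put
\begin{equation}\label{e:XI}
X^I = \bigotimes_{i \in I} X^i \otimes \bigotimes_{i \notin I} X^i(0),
\end{equation}
where $X^i(0)$ is viewed as a constant functor. The maps $X^i(0) \lrar X^i$ make $I \mapsto X^I$ into a cube.

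\begin{pro}\label{p:tensor}
Let $Y: \K \lrar \V$ have degree $\leq n$. Then the map
$$ \Map(X^1 \otimes \dots \otimes X^k, Y) \lrar \lim_{|I| \leq n}\Map(X^I,Y) $$
is an equivalence. If $k > n$, the cube $I \mapsto \Map(X^I,Y)$ is Cartesian.
\end{pro}
\begin{proof}
Define $X: \K^k \lrar \V$ by $X(t_1,\dots,t_k) = \bigotimes_i X^i(t_i)$. Let $\Delta_I: \K \lrar \K^k$ have $i$-th component the identity for $i \in I$, and the zero functor otherwise. Then $X^I = X \circ \Delta_I$, naturally in $I$.

As $0$ is final, $\Delta_I$ has the left adjoint $\vee_I: (t_1,\dots,t_k) \mapsto t_I$. The mate of $\Delta_I \lrar \Delta_J$, for $I \subseteq J$, is the collapse map $t_J \lrar t_I$. Precomposition with $\Delta_I$ is therefore left adjoint to precomposition with $\vee_I$, and
$$ \Map(X^I,Y) \simeq \Map_{\Fun(\K^k,\V)}(X, Y \circ \vee_I) $$
naturally in $I$. Both claims now follow from Lemma~\ref{l:degree}.
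\end{proof}

\section{Operads and filtered algebras}

We now define the objects appearing in the theorems, and check that algebras of order $1$ are modules. The free algebras of \S\ref{s:free} are needed only from \S\ref{s:operad} onwards.

\subsection{Preliminaries}
A full suboperad $\O' \subseteq \O$ is \textbf{closed under inputs} if every operation with output in $\O'$ has all its inputs in $\O'$.

\begin{lem}\label{l:terminal}
Let $\O' \subseteq \O$ be closed under inputs, and let $\V$ be SM with a final object. Then the restriction $\Alg_\O(\V) \lrar \Alg_{\O'}(\V)$ has a fully faithful right adjoint. Its essential image consists of the algebras with final values outside $\O'$.
\end{lem}
\begin{proof}
For $x \in \O^\otimes$ let $x \lrar x'$ be the inert map discarding the entries outside $\O'$. By closure under inputs, it is an initial object of $\O'^\otimes \times_{\O^\otimes} \O^\otimes_{x/}$. Hence a functor $\O^\otimes \lrar \V^\otimes$ over $\Fin_*$ is a right Kan extension from $\O'^\otimes$, relative to $\Fin_*$, exactly when it sends each $x \lrar x'$ to a Cartesian edge. Cartesian lifts of inert maps exist in $\V^\otimes$: they are the inert maps discarding final objects. So the Kan extension of an $\O'$-algebra exists and is an $\O$-algebra, and the algebras obtained are those in the statement. Now apply \cite[Propositions 4.3.2.15 and 4.3.2.17]{HTT}.
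\end{proof}

\begin{cons}\label{c:day}
View the posets $(\NN,\leq)$ and $(\NN,=)$ as SM categories under addition. We will use the following operads in sets.
\begin{enumerate}[-]
\item $\F_\infty = (\NN,\leq)$ and its full suboperad $\F_n$ on $0,\dots,n$. These have one operation $(i_1,\dots,i_k) \lrar j$ if $i_1 + \dots + i_k \leq j$, and none otherwise.
\item The full suboperad $\MCom \subseteq (\NN,=)$ on $0,1$. Its algebras are pairs of a commutative algebra and a module.
\item The poset $\I = \{0 < 1\}$ under $\max$, which is the coCartesian operad on $[1]$.
\end{enumerate}
Let $\R$ be one of these and let $\V$ be presentably SM. There is a presentably SM $\infty$-category $\V^\R$ of diagrams in $\V$, indexed by the underlying poset of $\R$, with
$$ \Alg_\O(\V^\R) \simeq \Alg_{\O \times \R}(\V) $$
naturally in $\O$. For the SM posets this is Day convolution (\cite{Gla}, \cite[\S 2.2.6]{HA}). For $\F_n$ and $\MCom$ we localize $\V^{(\NN,\leq)}$ and $\V^{(\NN,=)}$ onto the diagrams which are final in degrees $> n$, respectively $> 1$. These localizations are SM, since the degree $j$ part of a tensor product only involves degrees $\leq j$. They have the stated property by Lemma~\ref{l:terminal}.

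The tensor product of $\V^\I$ is pointwise, that of $\V^{\F_n}$ is
\begin{equation}\label{e:day}
(Z^1 \otimes \dots \otimes Z^k)_j = \colim_{i_1 + \dots + i_k \leq j} Z^1_{i_1} \otimes \dots \otimes Z^k_{i_k},
\end{equation}
and that of $\V^\MCom$ is $(a,m) \otimes (a',m') = (a \otimes a',\, m \otimes a' \amalg a \otimes m')$. In all cases an operation $(Z^1,\dots,Z^k) \lrar Z$ is a family of maps $Z^1_{i_1} \otimes \dots \otimes Z^k_{i_k} \lrar Z_j$, natural in the operations $(i_1,\dots,i_k) \lrar j$ of $\R$. A map $\R' \lrar \R$ induces a map of $\infty$-operads $\V^\R \lrar \V^{\R'}$, which restricts such families.
\end{cons}

Every $\infty$-operad $\C$ embeds fully faithfully in a presentably SM $\infty$-category, namely the presheaves on its SM envelope \cite[\S 2.2.4 and Corollary 4.8.1.12]{HA}. An object $y$ is sent to the presheaf $(x_1,\dots,x_k) \mapsto \Mul_\C(x_1,\dots,x_k;y)$.

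\begin{lem}\label{l:constant}
For any $\infty$-operads $\O$ and $\C$, the restriction $\Alg_\O(\C) \lrar \Alg_{\O \times \F_n}(\C)$ is fully faithful. Its essential image consists of the algebras $B$ for which all maps $B_i \lrar B_{i+1}$ are equivalences.
\end{lem}
\begin{proof}
By the embedding above we may take $\C = \V$ presentably SM. The constant diagram functor $\V \lrar \V^{\F_n}$ is fully faithful. It is SM because the poset in \eqref{e:day} is weakly contractible.
\end{proof}

\subsection{Modules and algebras of finite order}
We first make setting (E) precise. Fix a set $W$ of colors, and call a tuple $\ovl{w} = (w_1,\dots,w_k;w)$ a \textbf{profile}. Let $\OA_W$ be the operad in sets whose algebras are pairs of a $W$-colored symmetric operad and an algebra over it. Its colors are the profiles and the elements of $W$. An operation with output $w \in W$ is a planar $W$-colored tree with root color $w$, whose vertices and leaves are matched with the inputs. The profiles span a suboperad $\Op_W$, which is closed under inputs.

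A \textbf{$W$-colored $\V$-enriched $\infty$-operad} is an $\Op_W$-algebra $\P$ in $\V$; see \cite[\S 5.1]{CH} for the comparison with other models. We define $\Alg_\P(\V)$ to be the fiber of $\Alg_{\OA_W}(\V) \lrar \Alg_{\Op_W}(\V)$ over $\P$. Lemma~\ref{l:free} and Proposition~\ref{p:rect} below show that this has the usual free algebras and agrees with strict algebras in model categories.

For an $\infty$-operad $\R$ we put
\begin{align*}
\A[\R] &= \Alg_{\O \times \R/\O}(\C) && \text{in setting (U)},\\
\A[\R] &= \Alg_{\OA_W \times \R}(\V) \times_{\Alg_{\Op_W \times \R}(\V)} \{\P\} && \text{in setting (E)},
\end{align*}
where $\P$ is restricted along the projection to $\Op_W$. Then $\A[\I] \simeq \Fun([1],\A)$ by \cite[Theorem 2.4.3.18]{HA}. An object of $\A[\F_n]$ is a filtered algebra $B_0 \lrar \cdots \lrar B_n$, and $B \mapsto B_0$ is a functor to $\A$.

\begin{defn}
Let $A \in \A$. The $\infty$-category $\A^{(n)}_A$ of \textbf{algebras of order $n$ under $A$} is the full subcategory of $\A[\F_n] \times_\A \{A\}$ on those $B$ for which $B_1 \lrar \cdots \lrar B_n$ are equivalences. Restriction along $\F_n \lrar \I$, $i \mapsto \min(i,1)$, gives the forgetful functor
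$$ U_n: \A_{A/} \lrar \A^{(n)}_A, \qquad B \mapsto (A \lrar B = \dots = B). $$
We write $A$ also for $U_n(A)$, and call $B_1$ the underlying object of $B \in \A^{(n)}_A$.
\end{defn}

\begin{defn}
In setting (U), the $\infty$-category $\Mod_A$ of \textbf{$A$-modules} is the fiber of $\A[\MCom] \lrar \A$ over $A$, as in \cite{Hin} and \cite[Definition 4.3.1]{HNP}. In setting (E), let $\OM_W \subseteq \OA_W \times \MCom$ be the full suboperad omitting the colors $(\ovl{w},1)$ with $\ovl{w}$ a profile. It encodes triples of an operad, an algebra and a module. We let $\Mod_A$ be the fiber of $\Alg_{\OM_W}(\V) \lrar \Alg_{\OA_W}(\V)$ over $(\P,A)$.
\end{defn}

All these $\infty$-categories have pullbacks, which are created on underlying objects \cite[\S 3.2.2]{HA}. We call $\A = \Alg_\O(\V)$, with $\V$ presentably SM, the \textbf{basic case}. The next lemma reduces both settings to it.

\begin{lem}\label{l:reduce}
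In either setting there is a basic case $\B$, and an object of $\B$ again denoted $A$, with pullback-preserving full embeddings $\A_{A/} \subseteq \B_{A/}$ and $\A^{(n)}_A \subseteq \B^{(n)}_A$ compatible with $U_n$. Both images are defined by one and the same condition on the underlying maps $A(o) \lrar B(o)$. In setting (U) the same holds for $(\Mod_A)_{A/}$.
\end{lem}
\begin{proof}
In setting (U), embed the $\infty$-operad $\C$ in the presheaves $\V$ on its envelope, and put $\B = \Alg_\O(\V)$. This embedding preserves pullbacks in each fiber $\C_o$, because the fiber of $\Mul_\C(x_1,\dots,x_k;y)$ over an operation $\phi$ of $\O$ is $\Map_{\C_o}(\phi_!(x_1,\dots,x_k),y)$.

If we use all maps of $\infty$-operads to $\C$, rather than maps over $\O$, each of the three constructions gives a full subcategory of the corresponding one for $\V$. To get maps over $\O$ we take a fiber of the functor induced by $\C \lrar \O$. The object over which we take the fiber has a contractible space of endomorphisms. For the two under-categories it is initial, and for algebras of order $n$ we use Lemma~\ref{l:constant}. The fiber is therefore a full subcategory. It is defined by the condition that $A(o) \lrar B(o)$ lies in $\C$ and projects to an equivalence in $\O$.

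In setting (E), let $\V'$ be $\V$ if this is presentably SM, and the presheaves on $\V$ otherwise. Take $\B = \Alg_{\OA_W}(\V')$ with the object $(\P,A)$. The same argument applies to the fiber of restriction to $\Op_W$. The condition is now that $B(o) \in \V$ for all $o$, and that $A(o) \lrar B(o)$ is an equivalence when $o$ is a profile.
\end{proof}

\begin{lem}\label{l:modules}
Let $\V$ be presentably SM.
\begin{enumerate}[(1)]
\item In the basic case, $\Mod_A$ has colimits, and they are computed on underlying objects.
\item In setting (E), let $\widetilde{\Mod}_A$ be the $\infty$-category of modules over the $\OA_W$-algebra $(\P,A)$. The restriction $j^*: \widetilde{\Mod}_A \lrar \Mod_A$ has a fully faithful left adjoint $j_!$. Its image consists of the modules with initial values at all profiles.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For a small $\infty$-category $S$ put $\V_S = \V \times_{\Fun(S,\V)} \Fun(S,\V^\MCom)$. This is an SM $\infty$-category of pairs $(a,M)$ with $a \in \V$ and $M: S \lrar \V$. The fiber of $\Alg_\O(\V_S) \lrar \Alg_\O(\V)$ over $A$ is $\Fun(S,\Mod_A)$. The SM diagonal $\V^\MCom \lrar \V_S$ has the left adjoint $(a,M) \mapsto (a,\colim M)$. Its oplax structure maps are equivalences, by the formula for the tensor product. The adjunction thus passes to $\O$-algebras. Since its unit and counit are invertible in the first coordinate, it passes to the fibers over $A$.

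(2) Take the operadic left Kan extension along $\OM_W \subseteq \OA_W \times \MCom$ \cite[\S 3.1.3]{HA}. It does not change the values on the full suboperad $\OM_W$. Every operation with output $(\ovl{w},1)$ has an input of the form $(\ovl{w}',1)$. So the value at $(\ovl{w},1)$ is an empty colimit. The claim follows by passing to fibers over $(\P,A)$.
\end{proof}

\begin{pro}\label{p:order-one}
In both settings there is an equivalence $\A^{(1)}_A \simeq (\Mod_A)_{A/}$, under which $U_1$ is the forgetful functor from algebras to modules.
\end{pro}
\begin{proof}
The functor is restriction along $\MCom \times \I \lrar \F_1$, $(i,j) \mapsto ij$, followed in setting (E) by restriction to $\OM_W$.

Consider first the basic case. The functor comes from a map of $\infty$-operads
$$ \rho: \V^{\F_1} \lrar \V \times_{\V^\MCom} (\V^\MCom)^\I, \qquad (a \to m) \mapsto \big((a,a) \to (a,m)\big). $$
The fiber product is formed using $a \mapsto (a,a)$ and the source of an arrow. The essential image of $\rho$ consists of the arrows which are invertible in the first coordinate, so it suffices to see that $\rho$ is fully faithful.

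Take inputs $a_i \to m_i$ for $i \in \ul{k}$ and an output $b \to m$. Put $a = \bigotimes_i a_i$ and $c_i = m_i \otimes \bigotimes_{l \neq i} a_l$. In the target of $\rho$, the space of operations is the fiber product of $\Map(a,b)$ and $\Map(a,b) \times \prod_i \Map(c_i,m)$ over $\Map(a,b) \times \prod_i \Map(a,m)$. This is
$$ \Map(a,b) \times_{\prod_i \Map(a,m)} \prod_i \Map(c_i,m). $$
A point is a map $a \to b$ with an extension of $a \to b \to m$ along each $a \to c_i$. This is exactly a natural family indexed by the $k$-ary operations of $\F_1$, and $\rho$ is this identification. This proves the basic case, and setting (U) follows from Lemma~\ref{l:reduce}.

In setting (E) we may assume that $\V$ is presentably SM, by embedding it in presheaves. Write objects of $\widetilde{\Mod}_A$ as pairs $(N,M)$, where $N$ collects the values at profiles. Let $\widetilde{A} = (\P,A)$ be the algebra viewed as a module over itself. By the basic case and Lemma~\ref{l:reduce}, $\A^{(1)}_A$ consists of those $\widetilde{A} \lrar (N,M)$ for which $\P \lrar N$ is an equivalence. The functor
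$$ j^*: (\widetilde{\Mod}_A)_{\widetilde{A}/} \lrar (\Mod_A)_{A/} $$
has the left adjoint $M \mapsto \widetilde{A} \amalg_{j_!A} j_!M$. By Lemma~\ref{l:modules} this pushout has underlying pair $(\P,M)$. So the unit is always an equivalence, and the counit $(\P,M) \lrar (N,M)$ is an equivalence exactly on $\A^{(1)}_A$.
\end{proof}

\subsection{Free algebras and their filtration}\label{s:free}
In this subsection $\V$ is presentably SM and $\P$ is a $W$-colored $\V$-enriched $\infty$-operad. For $X \in \V^W$ put
$$ (\P_k \circ X)(w) = \colim_{\ovl{w}}\ \P(\ovl{w}) \otimes X(w_1) \otimes \dots \otimes X(w_k), \qquad \P \circ X = \coprod_{k \geq 0} \P_k \circ X. $$
The colimit is over the groupoid of profiles of arity $k$ with output $w$, and permutations of their inputs.

\begin{lem}\label{l:free}
The forgetful functor $\Alg_\P(\V) \lrar \V^W$ is conservative, preserves sifted colimits, and has the left adjoint $X \mapsto \P \circ X$.
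\end{lem}
\begin{proof}
The first two claims follow from those for $\OA_W$-algebras \cite[Lemma 3.2.2.6 and Proposition 3.2.3.1]{HA}, as sifted $\infty$-categories are weakly contractible. For the third, form the operadic left Kan extension of $(\P,X)$ along $\Op_W \amalg W \lrar \OA_W$, where $W$ has only identity operations \cite[\S 3.1.3]{HA}. It leaves $\P$ unchanged, since $\Op_W$ is closed under inputs. Hence it gives the left adjoint on the fiber over $\P$.

Its value at $w$ is a colimit over the category of trees with root color $w$, whose morphisms contract subtrees, insert unary vertices and permute inputs. A map from a tree to a tree with one vertex amounts to a color-preserving bijection of leaves. So the one-vertex trees form a reflective, hence cofinal, subcategory. It is equivalent to the groupoid of profiles with output $w$, which gives the formula.
\end{proof}

In particular $\Alg_\P(\V)$ is presentable, with initial object $A = \P_0$. The functor $\Alg_{\OA_W}(\V) \lrar \Alg_{\Op_W}(\V)$ preserves pullbacks and has a fully faithful right adjoint by Lemma~\ref{l:terminal}, so it is a Cartesian fibration. A map $f: \P \lrar \Q$ thus induces $f^*: \Alg_\Q(\V) \lrar \Alg_\P(\V)$, which does not change underlying objects.

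For $1 \leq n \leq \infty$ we view $\P$ as a constant filtered operad, so that $\A[\F_n] = \Alg_\P(\V^{\F_n})$. Let $\B^n_\P \subseteq \Alg_\P(\V^{\F_n})$ be the full subcategory of those $B$ for which $B_0$ is the initial algebra. Applying Lemma~\ref{l:free} to $\V^{\F_n}$ gives the following.

\begin{cor}\label{c:free}
The functor sending $B \in \B^n_\P$ to the diagram $B_1 \lrar B_2 \lrar \cdots$ in $\V^W$ is conservative and preserves sifted colimits. Its left adjoint is $X \mapsto \P \circ X$, where $X$ is extended by $X_0 = \emptyset$.
\end{cor}

Let $T_\P: \V^W_{A/} \lrar \Alg_\P(\V)$ be left adjoint to the forgetful functor. Thus $T_\P(A) = A$ and $T_\P(A \amalg Y) = \P \circ Y$. For $X \in \V^W_{A/}$ put
$$ X^I(\ovl{w}) = \bigotimes_{i \in I} X(w_i) \otimes \bigotimes_{i \notin I} A(w_i), \qquad (\partial^\P_k X)(w) = \colim_{\ovl{w}}\ \P(\ovl{w}) \otimes \colim_{I \subsetneq \ul{k}} X^I(\ovl{w}). $$
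The following is an $\infty$-categorical version of the skeletal filtration of \cite[\S 3.2]{HNP}.

\begin{pro}\label{p:filtration}
There is a sequence $A = G^\P_0X \lrar G^\P_1X \lrar \cdots$ in $\V^W$ with colimit $T_\P X$, and for $k \geq 1$ there are pushout squares
$$ \xymatrix@R=1.3pc@C=1.5pc{
\partial^\P_k X \ar[r]\ar[d] & \P_k \circ X \ar[d] \\
G^\P_{k-1}X \ar[r] & G^\P_kX.
} $$
These are natural in $X$, and in maps of operads which are equivalences in arity $0$.
\end{pro}
\begin{proof}
Let $G^\P: \V^W_{A/} \lrar \B^\infty_\P$ be left adjoint to $B \mapsto (B_0 \to B_1)$. It exists by Corollary~\ref{c:free} and the adjoint functor theorem. Since $\colim: \V^{\F_\infty} \lrar \V$ is SM, the unit induces an algebra map $T_\P X \lrar \colim_k G^\P_kX$. The unit also gives a map of filtered objects $\widetilde{X} = (A \to X = X = \cdots) \lrar G^\P X$, and hence a map $\P_k \circ \widetilde{X} \lrar G^\P X$. Our square is the part of this map in degrees $k-1$ and $k$. Indeed, the colimits \eqref{e:day} may be restricted to indices in $\{0,1\}$, by the cofinality argument given in the proof of Proposition~\ref{p:comp} below.

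All these constructions preserve geometric realizations, and every $X$ is a realization of objects of the form $A \amalg Y$. So we may assume that $X = A \amalg Y$. Then $G^\P X$ is free on $(\emptyset \to Y = Y = \cdots)$, so that $G^\P_kX = \coprod_{j \leq k}\P_j \circ Y$, with colimit $T_\P X$. Moreover $\P_k \circ X = \partial^\P_kX \amalg (\P_k \circ Y)$, and the right vertical map is the evident inclusion on the second summand. So the square is a pushout.
\end{proof}

\section{Jets of algebras over operads}

We prove the comparison theorem in \S\ref{s:comp} and specialize it to tangent categories in \S\ref{s:tangent}. In \S\ref{s:operad} we study the dependence on the operad, and in \S\ref{s:model} we return to model categories.

\subsection{The comparison theorem}\label{s:comp}

\begin{thm}\label{t:comp}
Let $\A$ be as in (U) or (E), let $A \in \A$, and let $\K$ be a small pointed $\infty$-category with finite coproducts. For every $n \geq 1$ the functor $U_n$ induces an equivalence
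$$ \Poly^n_A(\K,\A) \xrightarrow{\ \simeq\ } \Poly^n_A(\K,\A^{(n)}_A). $$
For $\K = \Sfin$ it restricts to an equivalence $\J^n_A\A \simeq \J^n_A\A^{(n)}_A$.
\end{thm}

The theorem follows from a statement in which no operad $\O$ or $\P$ appears. Let $\V$ be presentably SM and put $\E = \Fun(\K,\V)$. Sending $X$ to the arrow $X(0) \lrar X$ is an SM functor $\E \lrar \E^\I$. Restricting along $\F_n \lrar \I$ we get a map of $\infty$-operads
$$ \theta: \E \lrar \E^{\F_n}, \qquad \theta X = (X(0) \lrar X = \dots = X). $$

\begin{pro}\label{p:comp}
The map $\theta$ is fully faithful on the full suboperad of $\E$ spanned by the functors of degree $\leq n$.
\end{pro}

\begin{proof}[Proof of Theorem~\ref{t:comp} assuming Proposition~\ref{p:comp}]
Consider the basic case $\A = \Alg_\O(\V)$. We have $\Alg_\O(\E) = \Fun(\K,\A)$ and $\Alg_\O(\E^{\F_n}) = \Fun(\K,\A[\F_n])$, and degree is detected on underlying objects. So $\theta$ induces an equivalence from $\Poly^n(\K,\A)$ to the full subcategory of those $Z: \K \lrar \A[\F_n]$ whose underlying objects lie in the image of $\theta$ on functors of degree $\leq n$. This means that:
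\begin{enumerate}[(a)]
\item $Z_0$ is constant, and $Z_1 \lrar \cdots \lrar Z_n$ are equivalences;
\item $Z_0(0) \lrar Z_1(0)$ is an equivalence;
\item $Z_1$ has degree $\leq n$.
\end{enumerate}
This equivalence lies over $\A$, via $Y \mapsto Y(0)$ and $Z \mapsto Z_0(0)$. Take fibers over $A$. Since $\K$ is weakly contractible, the $Z$ satisfying (a) then become the functors $\K \lrar \A^{(n)}_A$. By Lemma~\ref{l:constant}, imposing (b) amounts to taking the fiber of $Z \mapsto Z(0)$ over $A$. Condition (c) says that $Z$ has degree $\leq n$. We obtain the asserted equivalence.

In general, Lemma~\ref{l:reduce} exhibits the two sides as full subcategories of those for a basic case, defined by the same condition on underlying objects. So the equivalence restricts. Being $n$-excisive is also a condition on underlying objects, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:comp}]
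Let $X^1,\dots,X^k,Y \in \E$, with $k \geq 0$ and $Y$ of degree $\leq n$. Put $Z = \theta X^1 \otimes \dots \otimes \theta X^k$. We must show that $\Map(X^1 \otimes \dots \otimes X^k,Y) \lrar \Map(Z,\theta Y)$ is an equivalence.

The diagram $\theta Y$ is the pullback of $(Y = \dots = Y)$ and $(Y(0) \to * \to \dots \to *)$ over $(Y \to * \to \dots \to *)$. Hence
$$ \Map(Z,\theta Y) \simeq \Map(Z_n,Y) \times_{\Map(Z_0,Y)} \Map(Z_0,Y(0)). $$
The functor $Z_0 = \bigotimes_i X^i(0)$ is constant and $0 \in \K$ is initial, so $\Map(Z_0,Y(0)) \lrar \Map(Z_0,Y)$ is an equivalence. Thus $\Map(Z,\theta Y) \simeq \Map(Z_n,Y)$.

By \eqref{e:day}, $Z_n$ is a colimit over the tuples $(i_1,\dots,i_k)$ of sum $\leq n$. The term at such a tuple is the functor $X^I$ of \eqref{e:XI}, where $I = \{l : i_l > 0\}$ is the support. The support map to the poset $\{I \subseteq \ul{k} : |I| \leq n\}$ has a left adjoint, given by indicator functions, so it is cofinal. Therefore $Z_n \simeq \colim_{|I| \leq n}X^I$.

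Under these identifications $\theta$ restricts a map $X^{\ul{k}} \lrar Y$ along the maps $X^I \lrar X^{\ul{k}}$. This is an equivalence by Proposition~\ref{p:tensor}.
\end{proof}

\subsection{Tangent categories of algebras and modules}\label{s:tangent}

\begin{cor}\label{c:tangent}
Let $\A$ be as in (U) or (E) and let $A \in \A$. The forgetful functor $\A_{A/} \lrar \Mod_A$ induces an equivalence $\T_A\A \simeq \T_A\Mod_A$. It also induces equivalences on commutative monoid objects over $A$ and on abelian group objects over $A$.
\end{cor}
\begin{proof}
Combine Theorem~\ref{t:comp} for $n = 1$ with Proposition~\ref{p:order-one}, for the three choices of $\K$ in Examples~\ref{e:K}.
\end{proof}

\begin{cor}\label{c:stable}
If $\Mod_A$ is stable, then $\T_A\A \simeq \Mod_A$. This holds for $\A = \Alg_\O(\V)$ and for $\A = \Alg_\P(\V)$ whenever $\V$ is stable and its tensor product is exact in each variable.
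\end{cor}
\begin{proof}
For a stable $\D$, taking kernels gives $\T_A\D \simeq \Sp(\D) \simeq \D$, which proves the first claim. For the second, suppose first that $\V$ is presentably SM. In the basic case, the forgetful functor from $\Mod_A$ to a product of copies of $\V$ is conservative and preserves finite limits and colimits, by Lemma~\ref{l:modules}(1). So $\Mod_A$ is stable. In setting (E), Lemma~\ref{l:modules}(2) identifies $\Mod_A$ with a stable subcategory of $\widetilde{\Mod}_A$. For general $\V$, use the exact SM embedding $\V \subseteq \Ind(\V)$. The modules with values in $\V$ are closed under finite limits and colimits in those with values in $\Ind(\V)$.
\end{proof}

\begin{example}\label{e:coalg}
Let $\V$ be SM with pushouts, and let $C$ be an $\O$-coalgebra, that is, an $\O$-algebra in $\V^{\mathrm{op}}$. By Corollary~\ref{c:tangent}, coalgebras under $C$ and $C$-comodules under $C$ have the same costabilization. Here the costabilization of $\D$ is $\Sp(\D^{\mathrm{op}})^{\mathrm{op}}$. For spectra, Corollary~\ref{c:stable} identifies it with the $\infty$-category of $C$-comodules.
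\end{example}

\begin{rem}
Commutative monoids cannot be replaced by $\EE_k$-monoids for any finite $k$. Let $\A$ consist of the non-unital $\EE_\infty$-algebras in spectra, and let $A = 0$. The bar construction and the loop functor between monoids in $\A$ and $\A$ are computed in spectra, so they are inverse equivalences. By iteration, $\EE_k$-monoids in $\A$ form an $\infty$-category equivalent to $\A$, which is not stable. On the other hand $\EE_k$-monoids in $\Mod_A$ form a stable $\infty$-category.
\end{rem}

\subsection{Dependence on the operad}\label{s:operad}
Throughout this subsection $\V$ is presentably SM and $f: \P \lrar \Q$ is a map of $W$-colored $\V$-enriched $\infty$-operads which is an equivalence in arity $0$. We write $A = \P_0 \simeq \Q_0$.

\begin{thm}\label{t:invariance}
Suppose that $f$ is an equivalence in arities $\leq n$. Then
$$ f^*: \Poly^n_A(\K,\Alg_\Q(\V)) \lrar \Poly^n_A(\K,\Alg_\P(\V)) $$
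is an equivalence for every $\K$. In particular $\J^n_A\Alg_\Q(\V) \simeq \J^n_A\Alg_\P(\V)$.
\end{thm}
\begin{proof}
Let $X \in (\V^{\F_n})^W$ have $X_0 = \emptyset$. For $k > n$, every term of \eqref{e:day} has a factor of degree $0$, so $\P_k \circ X$ and $\Q_k \circ X$ are initial. Thus $\P \circ X \lrar \Q \circ X$ is an equivalence. By Corollary~\ref{c:free} and the monadicity criterion, $f^*: \B^n_\Q \lrar \B^n_\P$ is an equivalence. It preserves underlying diagrams, so it restricts to an equivalence on algebras of order $n$ under $A$. Now apply Theorem~\ref{t:comp}.
\end{proof}

For a profile $\ovl{w} = (w_1,\dots,w_k;w)$ and maps $v_i \lrar A(w_i)$, the action on $A$ makes
\begin{equation}\label{e:test}
\P(\ovl{w}) \otimes v_1 \otimes \dots \otimes v_k \lrar \Q(\ovl{w}) \otimes v_1 \otimes \dots \otimes v_k
\end{equation}
a map over $A(w)$. We say that $f$ is a \textbf{stable equivalence in arity $k$} if all such maps are stable equivalences over $A(w)$.

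\begin{thm}\label{t:criterion}
Suppose that $\V$ is differentiable. Then $f^*: \J^n_A\Alg_\Q(\V) \lrar \J^n_A\Alg_\P(\V)$ is an equivalence if and only if $f$ is a stable equivalence in arities $1,\dots,n$.
\end{thm}

We recall three facts from Goodwillie calculus \cite{Goo}, for functors from $\Sfin$ to a differentiable $\infty$-category $\D$. A functor is reduced if its value at $0$ is final.
\begin{enumerate}
\item[(G1)] The inclusion of $n$-excisive functors has a left adjoint $L_n$. It is built from finite limits and sequential colimits, and does not change the value at $0$ \cite[\S 6.1.1]{HA}.
\item[(G2)] If $Y$ is reduced and $j \geq 1$, then $L_jY$ is the fiber of a map $L_{j-1}Y \lrar \Omega^\infty R$ for some $R: \Sfin \lrar \Sp(\D)$ \cite[Theorem 6.1.2.4 and Corollary 6.1.2.9]{HA}.
\item[(G3)] The diagonal of a functor of $n$ variables which is excisive in each variable is $n$-excisive \cite[\S 6.1.3]{HA}.
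\end{enumerate}

From now on $\V$ is differentiable and $\D = \V^W_{/A}$, so that $\Sp(\D) = \prod_w \T_{A(w)}\V$. Call a map $g$ in $\Fun(\Sfin,\D)$ an \textbf{$n$-equivalence} if $\Map(g,Y)$ is an equivalence for every reduced $n$-excisive $Y$. These maps satisfy two-out-of-three, and are closed under colimits, cobase change and sequential composition. A map of reduced functors is an $n$-equivalence exactly when $L_n$ inverts it. A reduced functor $X$ takes values under $A$ as well. So we may form $T_\P X$ and $G^\P_kX$ pointwise, and these are again reduced functors to $\D$.

\begin{lem}\label{l:criterion}\
\begin{enumerate}[(1)]
\item The functor $f^*$ is an equivalence on $\J^n_A$ if and only if $T_\P X \lrar T_\Q X$ is an $n$-equivalence for every reduced $X$.
\item For reduced $X$, the map $G^\P_nX \lrar T_\P X$ is an $n$-equivalence.
\item A map which is pointwise inverted by $\Sigma^\infty_+: \D \lrar \Sp(\D)$ is an $n$-equivalence.
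\item If $f$ is a stable equivalence in arities $1,\dots,m$, then $\Sigma^\infty_+G^\P_mX \simeq \Sigma^\infty_+G^\Q_mX$ for every reduced $X$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By Lemma~\ref{l:free}, $\Alg_\P(\V)$ is differentiable and its forgetful functor commutes with $L_n$. The forgetful functor from $\J^n_A\Alg_\P(\V)$ to reduced functors has the left adjoint $L_nT_\P$, and likewise for $\Q$. If $f^*$ is an equivalence, then these left adjoints agree, which is the stated condition.

Conversely, $\J^n_A\Alg_\P(\V) \lrar \J^n_A\V^W$ is conservative, with left adjoint $L_nT_\P$. It preserves geometric realizations, since on both sides these are obtained by applying $L_n$ to the pointwise realization. The same holds for $\Q$, and the monadicity criterion applies.

(2) Let $k > n$ and consider the map
$$ \P(\ovl{w}) \otimes \colim_{I \subsetneq \ul{k}}X^I(\ovl{w}) \lrar \P(\ovl{w}) \otimes X^{\ul{k}}(\ovl{w}). $$
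Absorb $\P(\ovl{w})$ into the first tensor factor and apply Proposition~\ref{p:tensor}. We find that this map is inverted by $\Map(-,Y)$ for all $n$-excisive $Y: \Sfin \lrar \V$. This includes the constant functor $A(w)$, so the same holds for mapping spaces over $A(w)$. By Proposition~\ref{p:filtration}, $G^\P_{k-1}X \lrar G^\P_kX$ is an $n$-equivalence for every $k > n$.

(3) Such a map is inverted by $\Map(-,\Omega^\infty R)$ for every $R$. By (G2) and induction on $j$, it is inverted by $\Map(-,L_jY)$ for every reduced $Y$.

(4) For $1 \leq k \leq m$, the values of $\P(\ovl{w}) \otimes X^I(\ovl{w}) \lrar \Q(\ovl{w}) \otimes X^I(\ovl{w})$ are maps of the form \eqref{e:test}. As $\Sigma^\infty_+$ preserves colimits, the claim follows from Proposition~\ref{p:filtration} by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:criterion}]
By parts (1) and (2) of Lemma~\ref{l:criterion}, $f^*$ is an equivalence on $\J^n_A$ if and only if $G^\P_nX \lrar G^\Q_nX$ is an $n$-equivalence for every reduced $X$. Parts (3) and (4) then prove the ``if'' direction.

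We prove the converse by induction on $n$. An equivalence on $\J^n_A$ restricts to one on $\J^{n-1}_A$, because excision is detected on underlying objects. So we may assume that $f$ is a stable equivalence in arities $1,\dots,n-1$, which is vacuous for $n = 1$. For reduced $X$ let
$$ E^\P: \Sfin \lrar \Sp(\D) $$
be the cofiber of $\Sigma^\infty_+G^\P_{n-1}X \lrar \Sigma^\infty_+G^\P_nX$, and define $E^\Q$ likewise. These functors are reduced. Let $R: \Sfin \lrar \Sp(\D)$ be reduced and $n$-excisive. Then so is $\Omega^\infty R$, and hence $\Map(-,R)$ inverts $\Sigma^\infty_+G^\P_nX \lrar \Sigma^\infty_+G^\Q_nX$. Together with Lemma~\ref{l:criterion}(4) for $m = n-1$, this gives
\begin{equation}\label{e:cofiber}
\Map(E^\Q,R) \xrightarrow{\ \simeq\ } \Map(E^\P,R).
\end{equation}

Fix $v \in \D$. Let $X: \Sfin \lrar \V^W_{A//A}$ be the functor preserving finite colimits with $X(S^0) = A \amalg v$. By Proposition~\ref{p:filtration}, the $w$-component of $E^\P$ is the colimit over $\ovl{w}$ of the total cofibers of the $n$-cubes
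$$ I \mapsto \Sigma^\infty_+\big(\P(\ovl{w}) \otimes X^I(\ovl{w})\big). $$
Each total cofiber is the diagonal of a functor of $n$ variables which preserves pushouts in each variable. It is therefore $n$-excisive, by (G3) and the stability of $\Sp(\D)$. By stability again, $n$-excisive functors to $\Sp(\D)$ are closed under colimits. So $E^\P$ and $E^\Q$ are $n$-excisive, and \eqref{e:cofiber} shows that $E^\P \simeq E^\Q$. Evaluating at $S^0$ we obtain an equivalence
$$ \Sigma^\infty_+(\P_n \circ v) \xrightarrow{\ \simeq\ } \Sigma^\infty_+(\Q_n \circ v). $$

Finally, given $v_i \lrar A(w_i)$ for $i \in \ul{n}$, take $v(w') = \coprod_{w_i = w'}v_i$. Then $(\P_n \circ v)(w) \lrar (\Q_n \circ v)(w)$ is a coproduct of maps, indexed by how often each $v_i$ occurs. The summand in which each occurs once is \eqref{e:test}. After applying $\Sigma^\infty_+$ it is a retract of an equivalence. So $f$ is a stable equivalence in arity $n$.
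\end{proof}

\begin{examples}\
\begin{enumerate}[(1)]
\item If $\V$ is stable, then $\Sigma^\infty_+: \V_{/a} \lrar \T_a\V \simeq \V$ is the forgetful functor. Taking each $v_i$ to be the unit, with the zero map to $A(w_i)$, we see that $f^*$ is an equivalence on $\J^n_A$ exactly when $f$ is an equivalence in arities $\leq n$. For instance, for $n \geq 2$ the map from the non-unital commutative operad to its quotient by the arities $\geq n$ is an equivalence on $(n-1)$-jets but not on $n$-jets.
\item If $\V$ is the $\infty$-category of spaces and each $A(w)$ is contractible, then $f^*$ is an equivalence on $\J^n_A$ exactly when $f$ is an integral homology equivalence in arities $\leq n$. Thus $\EE_d \lrar \EE_{d+1}$ is an equivalence on $1$-jets at the point, but not on $2$-jets.
\end{enumerate}
\end{examples}

\subsection{The model-categorical comparison}\label{s:model}
Let $\M$ be a combinatorial SM model category with cofibrant unit. Its underlying $\infty$-category $\M_\infty$ is presentably SM, and the functor to $\M_\infty$ from the cofibrant objects is SM \cite[\S 4.1.7]{HA}. An operad in $\M$ is \textbf{admissible} if the model structure transfers to its algebras. It is \textbf{$\Sigma$-cofibrant} if its symmetric sequence is projectively cofibrant.

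Haugseng \cite{Hau} proves a rectification theorem for algebras defined as modules in symmetric sequences. We repeat the standard argument for our definition.

\begin{pro}\label{p:rect}
For an admissible $\Sigma$-cofibrant operad $\P$ there is an equivalence $\Alg_\P(\M)_\infty \simeq \Alg_\P(\M_\infty)$, compatible with restriction along maps of such operads.
\end{pro}
\begin{proof}
Cofibrant $\P$-algebras have cofibrant underlying objects \cite[Proposition 2.3]{BM09}. So $\Alg_\P(\M)_\infty$ is the localization of the category of algebras with cofibrant underlying objects. The latter maps to $\Alg_\P(\M_\infty)$, compatibly with restriction, and this gives a functor over $\M_\infty^W$. Both forgetful functors are conservative and preserve geometric realizations, by \cite[Proposition A.0.1]{HNP} and Lemma~\ref{l:free}. For cofibrant $X$, the colimits defining the strict free algebra $\P \circ X$ are homotopy colimits, because $\P$ is $\Sigma$-cofibrant. Hence the left adjoints agree, and the monadicity criterion applies.
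\end{proof}

Recall that a $\P$-algebra $A$ has an enveloping operad $\P^A$, whose algebras are the $\P$-algebras under $A$. The algebras over its suboperad $\P^A_{\leq 1}$ of operations of arity $\leq 1$ are the $A$-modules under $A$ \cite[\S 3.1]{HNP}. If $\P$ is admissible and $\Sigma$-cofibrant and $A$ is cofibrant, then $\P^A$ is $\Sigma$-cofibrant \cite[Proposition 2.3]{BM09}.

\begin{cor}\label{c:model}
Let $\P$ be an admissible operad in $\M$, and let $A$ be a $\P$-algebra for which $\P^A$ is $\Sigma$-cofibrant. Suppose that $A$ is fibrant or that $\M$ is right proper. Then the right Quillen functor
$$ \Alg_\P(\M)_{A//A} \lrar \Mod^\P_A(\M)_{A//A} $$
induces an equivalence on the stabilizations of the underlying $\infty$-categories. In particular, whenever the tangent model categories of \cite{HNP2} exist,
$$ \T_A\Alg_\P(\M) \lrar \T_A\Mod^\P_A(\M) $$
is a right Quillen equivalence.
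\end{cor}
\begin{proof}
The operad $\P^A$ is admissible, as its algebras form a coslice of $\Alg_\P(\M)$. The operad $\P^A_{\leq 1}$ is $\Sigma$-cofibrant and concentrated in arities $\leq 1$, hence admissible \cite[Remark 4.0.2]{HNP}. The functor in question is restriction along $\P^A_{\leq 1} \lrar \P^A$, on algebras over $A$. Since $A$ is fibrant or $\M$ is right proper, these slice model categories present the slice $\infty$-categories. The first claim is now Proposition~\ref{p:rect} together with Theorem~\ref{t:invariance} for $n = 1$. The second follows because tangent model categories present these stabilizations \cite[Proposition 3.3.2]{HNP2}.
\end{proof}

\begin{rem}
This is \cite[Corollary 4.2.1]{HNP} without differentiability. The $\Sigma$-cofibrancy hypothesis, which has no counterpart in Theorem~\ref{t:comp}, cannot simply be dropped. By Schwede \cite[\S 7]{Sch01}, the stabilization of augmented simplicial commutative $\mathbb{F}_p$-algebras is the category of modules over a ring spectrum with nonzero higher homotopy groups. It therefore differs from the stabilization of simplicial $\mathbb{F}_p$-modules.
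\end{rem}

\end{document}
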